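# The pressure Poisson reformulation of surface flows: sharp surface regularity and finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nochetto and Shakipov proved that the tangent Stokes equations on a closed $C^2$ hypersurface are equivalent to a well-posed pressure Poisson system. For Navier–Stokes they need a $C^3$ surface and strong data. We find the exact geometric condition: on a $C^1$ hypersurface with square-integrable curvature, the Stokes problems and their reformulations are well posed if and only if the Weingarten map is a multiplier from $H^1$ to $L^2$. Under the same condition, the two-dimensional Navier–Stokes problem and its reformulation are globally well posed for finite-energy data with arbitrarily large divergence. The positive results also hold on Lipschitz hypersurfaces whose curvature has critical integrability.

## 1. Known results and what is new

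Let $\Gamma\subset\mathbb R^{d+1}$, $d\ge2$, be a closed connected hypersurface with Weingarten map $W$ and Ricci map $R=(\operatorname{tr}W)W-W^2$. The *primal problem* is
$$u'+\alpha(\nabla u)u-2\mu\Delta_Su+\nabla p=F,\qquad \operatorname{div}u=f,$$
with $\mu>0$ and $\alpha\in\{0,1\}$, or its stationary Stokes version. The *reformulation* replaces the divergence equation by
$$-\Delta p-\alpha\operatorname{div}((\nabla u)u)+2\mu\operatorname{div}(Ru)=g .$$

The best previous result I know is that of Nochetto and Shakipov [NS, §4.5], which extends [NS1]. They factor the reformulated operator as $\mathcal B=\mathcal D\circ\mathcal A$, where $\mathcal A$ is the primal operator and $\mathcal D$ is a linear isomorphism. They conclude that $\mathcal B$ is a homeomorphism in two cases:

* stationary and transient Stokes, for $\Gamma\in C^2$;
* transient Navier–Stokes, for $d=2$, $\Gamma\in C^3$, initial velocity in $H^1$, $F\in L^2L^2$ and $f\in L^2H^1\cap H^1H^{-1}$.

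Primal well-posedness is quoted there from [JOR] and from a companion paper. Strong data are used because the convective term could not be controlled in the energy setting [NS, §4.3.3]. The stationary $L^p$ theory of [BNS] also assumes $\Gamma\in C^2$. For solenoidal flows on smooth surfaces see [PSW]. For nonzero divergence in flat domains see [Ra, FKS].

This paper makes four improvements.

1. **Geometry.** The class $C^2$ is replaced by a multiplier condition on $W$. This covers all Lipschitz hypersurfaces with $W\in L^d$ if $d\ge3$, or with $|W|^2\log(e+|W|)\in L^1$ if $d=2$.
2. **Sharpness.** For $C^1$ hypersurfaces with $W\in L^2$, the multiplier condition is also necessary. Neither the exponent $d$ nor the power of the logarithm can be lowered.
3. **Finite-energy Navier–Stokes.** For $d=2$ the nonlinear problem needs no more regularity of $\Gamma$, or of the data, than the linear one. The spaces of [NS] must be slightly enlarged, and we prove that they cannot be kept.
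4. **Strong solutions.** The $C^3$ hypothesis is replaced by $W\in L^q$, $q>4$. The equivalence also extends to $d=3$.

Primal well-posedness is proved here, so the companion paper is not used.

The factorization and the relaxed initial condition below are from [NS]. Measuring roughness by Sobolev multipliers is an idea of Maz'ya and Shaposhnikova [MS]; see [BLS] for flows in rough flat domains. Subtracting a lift of the divergence is standard [Ra, FKS], and so is the force space $L^2V'+L^1H$ [Te].

## 2. Setting and results

### Geometry

Throughout, $\Gamma$ is the connected boundary of a bounded Lipschitz domain, and its unit normal satisfies $n\in H^1(\Gamma)$. That is, the bending energy $\int_\Gamma|W|^2$ is finite.

Up to rigid motions, $\Gamma$ is covered by charts $X(x)=(x,h(x))$, where $x$ ranges over a ball $B\subset\mathbb R^d$ and $h\in W^{1,\infty}\cap H^2(B)$. Derivatives in $x$ are written $\partial$. We put $\mathsf g=\partial X^T\partial X$ and $\gamma=\sqrt{\det\mathsf g}$. The Sobolev, Poincaré, Ladyzhenskaya and Trudinger inequalities and Rellich's theorem hold on $\Gamma$ through these charts. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms.

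Let $\nabla\varphi=(\delta_1\varphi,\dots,\delta_{d+1}\varphi)$ be the tangential gradient. For a vector field put $\delta u=(\delta_ju_i)_{ij}$. Let $P=I-n\otimes n$ and $W=\delta n$. Then $W=PWP$ and $\partial X^TW\partial X=-n_{d+1}\partial^2h$. So $W$ is symmetric, and $|W|$ is comparable to $|\partial^2h|$, with constants depending only on $d$ and a bound for $|\partial h|$.

As in [NS], let $H$ be the space of tangential $L^2$ fields and let $V=H\cap H^1(\Gamma)^{d+1}$, with the $H^1$ norm. Put
$$\nabla u=P\,\delta u,\qquad Du=\operatorname{sym}\nabla u,\qquad \operatorname{div}u=\operatorname{tr}\nabla u=\operatorname{tr}\delta u .$$
Differentiating $u\cdot n=0$ gives
$$\delta u=\nabla u-n\otimes Wu\qquad(u\in V).\tag{1}$$

We use two conditions on the curvature:
$$\||W|\varphi\|\le M\|\varphi\|_{H^1}\quad\text{for some }M\text{ and all }\varphi\in H^1(\Gamma),\tag{M}$$
$$\||W|\varphi\|\le\varepsilon\|\varphi\|_{H^1}+C_\varepsilon\|\varphi\|\quad\text{for all }\varepsilon>0\text{ and }\varphi\in H^1(\Gamma).\tag{M$_0$}$$

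**Definition.** $\Gamma$ is *admissible* if it is $C^1$ and satisfies (M), or if it satisfies (M$_0$).

### Operators

Let $Q^0$ and $Q^1$ be the mean-zero subspaces of $L^2$ and $H^1$. Let $Q^2=\{\varphi\in Q^1:\nabla\varphi\in V\}$, with norm $\|\nabla\varphi\|_V$, and let $Q^{-k}=(Q^k)'$.

Restrictions of smooth functions on $\mathbb R^{d+1}$ are dense in $W^{1,q}(\Gamma)$ for $q<\infty$, and $P\in H^1\cap L^\infty$. Hence $Q^2$ is dense in $Q^1$ and $V$ is dense in $H$. Integration by parts (Lemma 5) and duality give consistent bounded maps
$$\nabla:Q^2,Q^1,Q^0\to V,H,V',\qquad \operatorname{div}:V,H,V'\to Q^0,Q^{-1},Q^{-2},$$
respectively. Set $\Lambda=-\operatorname{div}\nabla$ and $N(w,u)=(\nabla u)w$. Define $S,R:V\to V'$ by
$$\langle Su,v\rangle=2\mu(Du,Dv),\qquad \langle Ru,v\rangle=(\operatorname{div}u,\operatorname{div}v)-(\nabla u^T,\nabla v).\tag{2}$$
Thus $S=-2\mu\Delta_S$. By Lemma 5, the operator $R$ is multiplication by the Ricci map on bounded fields, which are dense in $V$ by truncation. Under (M) this is true on all of $V$.

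Let $V_2=\{u\in V:Su\in H\}$, with norm $\|u\|_V+\|Su\|$. For strong solutions we also assume
$$R:V\to H\ \text{ is bounded.}\tag{R}$$
By Hölder's and Sobolev's inequalities, (R) holds if $W\in L^q$, where $q>4$ for $d=2$ and $q=2d$ for $d\ge3$.

Fix $0<T<\infty$. Write $L^qE=L^q(0,T;E)$ and $CE=C([0,T];E)$. We use three settings. Sums of spaces carry the usual infimum norm.

| | $U_0$ | $P_0$ | $G_0$ | $\mathbb F$ | $\mathbb P$ | $\mathbb G$ |
|---|---|---|---|---|---|---|
| I | $H$ | $Q^1$ | $Q^{-1}$ | $L^2V'$ | $L^2Q^0$ | $L^2Q^{-2}$ |
| II | $H$ | $Q^1$ | $Q^{-1}$ | $L^2V'+L^1H$ | $L^2Q^0+L^1Q^1$ | $L^2Q^{-2}+L^1Q^{-1}$ |
| III | $V$ | $Q^2$ | $Q^0$ | $L^2H$ | $L^2Q^1$ | $L^2Q^{-1}$ |

In I and II the velocity and divergence spaces, with their natural norms, are
$$\mathbb U=\{u\in L^2V\cap CU_0:u'\in\mathbb F\},\qquad \mathbb D=\{f\in L^2Q^0\cap CG_0:f'\in\mathbb G\}.$$
In III replace $L^2V$ by $L^2V_2$ and $L^2Q^0$ by $L^2Q^1$. Put
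$$\mathcal X=P_0\times\mathbb U\times\mathbb P,\qquad \mathcal Y=U_0\times\mathbb F\times\mathbb D,\qquad \mathcal Z=U_0\times\mathbb F\times G_0\times\mathbb G .$$
For $x=(p_0,u,p)$, the operators of [NS] are
$$\begin{aligned}
\mathcal A_\alpha x&=\big(u(0)+\nabla p_0,\ \ u'+Su+\alpha N(u,u)+\nabla p,\ \ \operatorname{div}u\big),\\
\mathcal B_\alpha x&=\big(u(0)+\nabla p_0,\ \ u'+Su+\alpha N(u,u)+\nabla p,\ \ \Lambda p_0,\ \ \Lambda p-\alpha\operatorname{div}N(u,u)+2\mu\operatorname{div}Ru\big),\\
\mathcal D(F_0,F,f)&=\big(F_0,\ \ F,\ \ f(0)-\operatorname{div}F_0,\ \ f'+2\mu\Lambda f-\operatorname{div}F\big).
\end{aligned}$$
The multiplier $p_0$ vanishes exactly when the data are compatible, that is, when $f(0)=\operatorname{div}F_0$.

Let $\mathcal K=\{u\in V:Du=0\}$ be the space of Killing fields. If $\dim\mathcal K<\infty$, let $V_\perp\subset V$ and $H_\perp\subset H$ consist of the fields $L^2$-orthogonal to $\mathcal K$. Gradients are orthogonal to $\mathcal K$. The *stationary setting* is
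$$\mathcal X=V_\perp\times Q^0,\qquad\mathcal Y=V_\perp'\times Q^0,\qquad\mathcal Z=V_\perp'\times Q^{-2},$$
with time derivatives and initial components deleted from $\mathcal A_0$, $\mathcal B_0$ and $\mathcal D$.

### Results

**Theorem 1 (Stokes).** *Let $\Gamma$ be admissible and $d\ge2$. In setting III assume also* (R). *Then $\dim\mathcal K<\infty$. In the stationary setting and in settings I–III, the maps*
$$\mathcal A_0:\mathcal X\to\mathcal Y,\qquad\mathcal D:\mathcal Y\to\mathcal Z,\qquad\mathcal B_0=\mathcal D\mathcal A_0:\mathcal X\to\mathcal Z$$
*are isomorphisms. In setting I the same holds with $V_\perp,H_\perp$ in place of $V,H$, and then all bounds are independent of $T$.*

**Theorem 2 (Navier–Stokes).** *Let $\Gamma$ be admissible. In each of the following cases $\mathcal B_1=\mathcal D\circ\mathcal A_1$.*

1. *If $d=2$, then in setting II the maps $\mathcal A_1:\mathcal X\to\mathcal Y$ and $\mathcal B_1:\mathcal X\to\mathcal Z$ are real-analytic diffeomorphisms. Their inverses are Lipschitz on bounded sets.*
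2. *If $d=2$ and* (R) *holds, the same is true in setting III.*
3. *If $d=3$ and* (R) *holds, then in setting III both maps are real-analytic diffeomorphisms onto open sets. One is onto if and only if the other is.*

In every case, the solution of the reformulation with data $(F_0,F,g_0,g)$ is the primal solution with data $(F_0,F,f)$. Here $f$ solves $f'+2\mu\Lambda f=g+\operatorname{div}F$ with $f(0)=g_0+\operatorname{div}F_0$. Surjectivity for $d=3$ is not claimed.

**Theorem 3 (characterization).** *Let $\Gamma$ be $C^1$, with $W\in L^2$. The following are equivalent.*

* (a) *Condition* (M) *holds.*
* (b) *Korn's inequality $\|u\|_V\le C_K(\|u\|+\|Du\|)$ holds on $V$.*
* (c) *$\dim\mathcal K<\infty$, and the stationary $\mathcal B_0$ is an isomorphism.*
* (d) *$\mathcal B_0$ is an isomorphism in setting I.*

*If $d=2$, they are also equivalent to:*

* (e) *In setting II, $\mathcal B_1$ is bijective with locally Lipschitz inverse.*

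*In each of* (c)–(e), *$\mathcal B$ may be replaced by $\mathcal A$.*

Necessity refers to the spaces of [NS], in which the Cartesian components of the velocity lie in $H^1$.

**Proposition 4 (thresholds).**

1. *Condition* (M$_0$) *holds if $d\ge3$ and $W\in L^d$, or if $d=2$ and $|W|^2\log(e+|W|)\in L^1$.*
2. *For each $d\ge2$ there is a $\Gamma$ that violates* (M), *is smooth except at one point, and is $C^{1,\beta}$ for all $\beta<1$. For $d\ge3$ it has $W\in L^q$ for all $q<d$. For $d=2$ it has $|W|^2\log^a(e+|W|)\in L^1$ for all $a<1$.*
3. *Let $d=2$ and let $\Gamma$ be any admissible surface. In setting I, $\mathcal A_1$ does not map $\mathcal X$ into $\mathcal Y$.*

Every $C^{1,1}$ hypersurface is admissible and satisfies (R). For $\Gamma\in C^2$, the spaces $Q^k$ are the spaces $H^k_\#$ of [NS]. For $\Gamma\in C^3$, the space $V_2$ is their $\mathbf H^2_t$ [NS, §§2.3, 3.1]. So Theorems 1 and 2 contain the main theorem of [NS] and its well-posedness corollary. Theorem 2(1) applies to all the data that [NS] allows for the linear transient problem.

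## 3. Calculus with square-integrable curvature

This section uses only $n\in H^1$.

**Lemma 5.** *Let $u,v\in V$.*

1. *$(\operatorname{div}u,\varphi)=-(u,\nabla\varphi)$ for all $\varphi\in H^1(\Gamma)$.*
2. *If $|W||u|\in L^2$, then $\langle Ru,v\rangle=\int_\Gamma\big((\operatorname{tr}W)\,u\cdot Wv-Wu\cdot Wv\big)$.*
3. *In a chart, $\omega=\partial X^T(u\circ X)$ satisfies*
$$\partial X^T(\nabla u)\,\partial X=\partial\omega-u_{d+1}\partial^2h,\qquad |u|\le|\omega|,\qquad|u_{d+1}|\le|\partial h||\omega|.\tag{3}$$
*In particular, $\nabla\nabla\varphi$ is symmetric for $\varphi\in Q^2$.*

*Proof.* Put
$$T_{kij}(a,b)=n_k(\delta_ia\,\delta_jb-\delta_ja\,\delta_ib)-n_i(\delta_ka\,\delta_jb-\delta_ja\,\delta_kb)+n_j(\delta_ka\,\delta_ib-\delta_ia\,\delta_kb).$$
For smooth $a,b$ on $\mathbb R^{d+1}$ we have
$$\int_\Gamma(n_i\delta_ja-n_j\delta_ia)=0,\qquad\int_\Gamma T_{kij}(a,b)=0 .\tag{4}$$
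Indeed, both integrands are minors with first row $n$, so tangential gradients may be replaced by full gradients. They then become fluxes of divergence-free fields on $\mathbb R^{d+1}$. By density, the first identity holds for $a\in W^{1,1}(\Gamma)$ and the second for $a,b\in H^1(\Gamma)$.

We sum over repeated indices and use
$$n_k\delta_k=0,\qquad n_k\delta_ln_k=0,\qquad n_i\delta_lu_i=-(Wu)_l .$$

For part 1, let $\varphi$ be Lipschitz and take $a=\varphi n_iu_j$ in the first identity of (4). The sum is $\int\operatorname{div}(\varphi u)=0$. Density gives the claim.

For part 2, take $a=n_ku_i\in H^1$ and $b=v_j$ in the second identity. After summation, the three terms of $T_{kij}$ become
$$\operatorname{div}u\operatorname{div}v-\operatorname{tr}(\delta u\,\delta v),\qquad 0,\qquad-(\operatorname{tr}W)\,u\cdot Wv+Wu\cdot Wv .$$
Since $\delta u=\delta u\,P$ and $\delta v=\delta v\,P$, we have $\operatorname{tr}(\delta u\,\delta v)=\nabla u^T:\nabla v$. This proves part 2.

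For part 3, the product rule gives $\partial_iX\cdot\partial_j(u\circ X)=\partial_j\omega_i-u\cdot\partial_i\partial_jX$. The two inequalities follow from $u\circ X=\partial X\,\mathsf g^{-1}\omega$ and $\mathsf g\ge I$. If $u=\nabla\varphi$, then $\omega=\partial(\varphi\circ X)$, so $\partial\omega$ is symmetric. ∎

Take $v=\nabla\varphi$ with $\varphi\in Q^2$ in (2). Symmetry of the Hessian gives
$$\operatorname{div}Su=2\mu\Lambda\operatorname{div}u-2\mu\operatorname{div}Ru\quad\text{in }Q^{-2},\qquad u\in V.\tag{5}$$

The operator $\operatorname{div}$ commutes with time derivatives and with evaluation at $t=0$. Thus $\mathcal A_0$ and $\mathcal D$ are bounded in the stationary setting and in settings I and II. Inserting (5) into the definition of $\mathcal D$ gives
$$\mathcal B_\alpha=\mathcal D\circ\mathcal A_\alpha .\tag{6}$$
For $\alpha=1$ this holds whenever $N(u,u)\in\mathbb F$. The spaces of setting III embed continuously in those of II, so (6) applies to them too.

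## 4. Elliptic estimates on admissible hypersurfaces

By (M) and the product rule, multiplication by a smooth function of $\partial h$ is bounded on $H^1_0(B)$, and also from $H^1(\Gamma)$ to $H^1(B)$.

The key observation is that the terms which must be absorbed contain the product $|\partial h||\partial^2h|$. This product is small as a multiplier even when $W$ is not.

**Lemma 6.** *Let $\Gamma$ be admissible. There is $L$ such that, for each $\varepsilon>0$, finitely many charts cover $\Gamma$ in which $|\partial h|\le L$ and $b=|\partial h||\partial^2h|$ satisfies*
$$\|bw\|\le\varepsilon\|\partial w\|+C_\varepsilon\|w\|,\qquad w\in H^1_0(B).\tag{7}$$

*Proof.* Under (M$_0$), any fixed finite atlas works. If $\Gamma$ is $C^1$, use graphs over tangent planes with $|\partial h|\le s\le1$. Then $b\le C(d)s|W|$, and (M) gives (7) for small $s$. ∎

**Lemma 7.** *On an admissible $\Gamma$, Korn's inequality holds. Moreover $\dim\mathcal K<\infty$, and $\|u\|_V\le C\|Du\|$ on $V_\perp$.*

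*Proof.* Let $u$ be compactly supported in a chart from Lemma 6. Then $\omega\in H^1_0(B)^d$. The Euclidean inequality $\|\partial\omega\|\le\sqrt2\|\operatorname{sym}\partial\omega\|$, together with (3) and (7), gives
$$\|\partial\omega\|\le C\|Du\|+\sqrt2\,\varepsilon\|\partial\omega\|+\sqrt2\,C_\varepsilon\|\omega\|.$$
Take $\varepsilon=1/2$ and absorb the middle term. Since $u\circ X=\partial X\,\mathsf g^{-1}\omega$, (M) gives $\|u\|_V\le C\|\omega\|_{H^1}$. A Lipschitz partition of unity proves Korn's inequality on $V$.

By Rellich's theorem, the unit ball of $\mathcal K$ is then compact. If the last estimate failed, there would be $u_j\in V_\perp$ with $\|u_j\|_V=1$ and $Du_j\to0$. A subsequence would converge in $H$, and hence in $V$, to a nonzero element of $\mathcal K\cap V_\perp$. This is impossible. ∎

**Lemma 8.** *On an admissible $\Gamma$, the map $\Lambda:Q^k\to Q^{k-2}$ is an isomorphism for $k=0,1,2$. In a suitable finite atlas, $\|\varphi\circ X\|_{H^2}\le C\|\Lambda\varphi\|$ for $\varphi\in Q^2$.*

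*Proof.* The case $k=1$ is the Lax–Milgram theorem. The case $k=0$ is the transpose of the case $k=2$. So let $\varphi\in Q^1$ satisfy $\Lambda\varphi=f\in Q^0$.

In a chart from Lemma 6 we have $-\partial\cdot(a\,\partial\varphi)=\gamma f$, where $a=\gamma\mathsf g^{-1}$. The matrix $a$ is a smooth *even* function of $\partial h$. Hence $|\partial a|\le C_Lb$, and $a\ge c_LI$.

Let $\chi\in C_c^\infty(B)$ and $\psi=\chi\varphi$. By (M),
$$-\partial\cdot(a\,\partial\psi)=\chi\gamma f-2a\,\partial\chi\cdot\partial\varphi-\varphi\,\partial\cdot(a\,\partial\chi)\in L^2 .$$
Choose $\zeta\in C_c^\infty(B;[0,1])$ equal to $1$ near $\operatorname{supp}\chi$, and put $\tilde a=\zeta a+(1-\zeta)I$ on $\mathbb R^d$. Then $q=\psi-\partial\cdot(\tilde a\,\partial\psi)$ satisfies $\|q\|\le C\|f\|$. By (7),
$$\||\partial\tilde a|w\|\le C_L\varepsilon\|\partial w\|+C'\|w\|,\qquad w\in H^1(\mathbb R^d).\tag{8}$$

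The mollifications $\tilde a_\rho$ have the same ellipticity bounds. They satisfy (8) with the same constants, by Minkowski's inequality and translation invariance. Let $\psi_\rho\in H^2(\mathbb R^d)$ solve the smooth-coefficient problem $\psi_\rho-\partial\cdot(\tilde a_\rho\partial\psi_\rho)=q$. Then
$$\|\psi_\rho\|_{H^1}\le C\|q\|,\qquad\|\psi_\rho-\psi\|_{H^1}\le C\|(\tilde a_\rho-\tilde a)\partial\psi\|\to0 .$$
Differentiate the equation in $x_k$, test with $\partial_k\psi_\rho$, and sum over $k$. This gives
$$\|\partial^2\psi_\rho\|\le C_L\big(\|q\|+\||\partial\tilde a_\rho||\partial\psi_\rho|\|\big)\le C_L'\varepsilon\|\partial^2\psi_\rho\|+C\|q\|.$$
The constant $C_L'$ depends only on $L$ and $d$, so we may fix $\varepsilon<1/(2C_L')$ at the outset. It follows that $\|\psi\|_{H^2}\le C\|f\|$.

Choose the cutoffs $\chi$ equal to $1$ on smaller balls whose images still cover $\Gamma$. Since $\nabla\varphi\circ X=\partial X\,\mathsf g^{-1}\partial\varphi$, (M) gives $\|\nabla\varphi\|_V\le C\|f\|$. ∎

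## 5. Proof of Theorem 1

We use the following form of the classical parabolic theory.

**Lemma 9.** *Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal S:\mathcal V\to\mathcal V'$ be bounded, symmetric and nonnegative, with $\mathcal S+I$ coercive. Let $\mathcal V_2$ be its domain in $\mathcal H$. Then $v\mapsto(v(0),v'+\mathcal Sv)$ is an isomorphism*

* *from $\{v\in L^2\mathcal V\cap C\mathcal H:v'\in\mathcal F\}$ onto $\mathcal H\times\mathcal F$, for $\mathcal F=L^2\mathcal V'$ and for $\mathcal F=L^2\mathcal V'+L^1\mathcal H$;*
* *from $\{v\in L^2\mathcal V_2\cap C\mathcal V:v'\in L^2\mathcal H\}$ onto $\mathcal V\times L^2\mathcal H$.*

*In all these spaces $\frac d{dt}\|v\|_{\mathcal H}^2=2\langle v',v\rangle$. If $\mathcal S$ is coercive and $\mathcal F=L^2\mathcal V'$, the bounds are independent of $T$.*

*Proof.* The $L^2$ cases are Lions' theorem and maximal regularity for self-adjoint operators [LM].

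For the sum space, mollify $v$ in time. On compact subintervals the mollifications converge in $L^2\mathcal V\cap C\mathcal H$, and their derivatives converge in $\mathcal F$. This proves the energy identity. Gronwall's and Young's inequalities then show that the map is bounded below; the calculation is written out after (12) below. Its range is therefore closed. The range also contains the dense subspace $\mathcal H\times L^2\mathcal V'$. ∎

**The lift of the divergence.** By Lemma 8, $J=-\nabla\Lambda^{-1}$ maps $Q^0,Q^{-1},Q^{-2}$ boundedly into $V,H,V'$ respectively, and $\operatorname{div}J=I$. Thus
$$\Pi=I-J\operatorname{div}$$
is a bounded projection on each of $V,H,V'$. It is orthogonal on $H$, its range is $\ker\operatorname{div}$, and its kernel consists of the gradients. Consequently $\Pi V\subset\Pi H\subset\Pi V'$ is a Gelfand triple. By Lemma 7, the operator $\Pi S$ on this triple satisfies the hypotheses of Lemma 9.

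Under (R) we have three more facts.

* By (5), $2\mu\Lambda\operatorname{div}u=\operatorname{div}(Su+2\mu Ru)$. So $\operatorname{div}:V_2\to Q^1$ is bounded.
* By (2) and symmetry of the Hessian, $SJf=-2\mu(\nabla f+RJf)$. So $J:Q^1\to V_2$ is bounded.
* For $v\in\Pi V$, (5) gives $Sv=\Pi Sv-2\mu J\operatorname{div}Rv$. So the domain of $\Pi S$ in $\Pi H$ is $V_2\cap\Pi V$, with equivalent norms.

Hence in all three settings the maps $\operatorname{div}:\mathbb U\to\mathbb D$ and $J:\mathbb D\to\mathbb U$ are bounded. So are $\mathcal A_0$ and $\mathcal D$. Also, $\Lambda^{-1}\operatorname{div}$ is bounded from $\mathbb F$ to $\mathbb P$ and from $U_0$ to $P_0$.

**The primal operator.** Apply $\Pi$ and $I-\Pi$ to the first two equations of $\mathcal A_0x=(F_0,F,f)$. The system is then equivalent to $u=v+Jf$, where $v$ takes values in $\Pi V$ and
$$v'+\Pi Sv=\Pi(F-SJf),\qquad v(0)=\Pi F_0,\tag{9}$$
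together with
$$p=-\Lambda^{-1}\operatorname{div}(F-u'-Su),\qquad p_0=-\Lambda^{-1}\operatorname{div}(F_0-u(0)).$$
Lemma 9 solves (9) uniquely and boundedly. So $\mathcal A_0$ is an isomorphism.

**The data map.** The map $\mathcal D$ is block triangular, so it suffices to invert $f\mapsto(f(0),f'+2\mu\Lambda f)$. Take $\mathcal V=Q^0$ and $\mathcal H=Q^{-1}$, the latter with inner product $\langle f_1,\Lambda^{-1}f_2\rangle$. Let $\mathcal S=2\mu\Lambda$, whose quadratic form is $2\mu\|f\|^2$. Lemma 8 identifies $\mathcal V'=Q^{-2}$ and $\mathcal V_2=Q^1$. Lemma 9 now shows that $\mathcal D$ is an isomorphism. By (6), so is $\mathcal B_0$.

**Killing-free and stationary problems.** Gradients are orthogonal to $\mathcal K$, so the same argument applies on $V_\perp\subset H_\perp\subset V_\perp'$. There $S$ is coercive by Lemma 7. Apart from the two coercive parabolic problems, all operators used act pointwise in time. So the bounds in setting I are independent of $T$.

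In the stationary setting, solve $\Pi Sv=\Pi(F-SJf)$ by Lax–Milgram, and invert the diagonal block $2\mu\Lambda$ of $\mathcal D$ by Lemma 8. ∎

## 6. Proof of Theorem 2

By (6) and Theorem 1, it suffices to treat $\mathcal A_1$. We use a global inversion lemma for quadratic maps. Its midpoint identity is familiar from the quadratic case of the Jacobian conjecture.

**Lemma 10.** *Let $A(x)=A_0x+\mathsf b(x,x)$ act between Banach spaces, where $A_0$ is an isomorphism and $\mathsf b$ is bounded and bilinear. Suppose that for each $r>0$,*
$$\|x\|\le C(r)\|A'(\xi)x\|\quad\text{for all }x\text{ and all }\|\xi\|\le r.\tag{10}$$
*Then $A$ is a real-analytic diffeomorphism onto an open set. If also preimages of bounded sets are bounded, then $A$ is onto and $A^{-1}$ is Lipschitz on bounded sets.*

*Proof.* The method of continuity along $A'(\theta\xi)$, $0\le\theta\le1$, shows that each $A'(\xi)$ is invertible. So $A$ is a local analytic diffeomorphism. The identity
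$$A(x)-A(y)=A'\Big(\frac{x+y}2\Big)(x-y)$$
shows that $A$ is injective. Under the additional hypothesis, this identity and (10) make $A^{-1}$ Lipschitz on bounded subsets of the range. The range is then closed as well as open. ∎

Below, $u$ and $w$ denote the velocity components of $x$ and $\xi$. We take $\mathsf b(\xi,x)=(0,N(w,u),0)$, so that
$$\mathcal A_1'(\xi)x=\mathcal A_0x+\big(0,\ N(w,u)+N(u,w),\ 0\big).$$
Constants may now depend on $T$.

### Finite-energy data: part 1

Let $d=2$, work in setting II, and put $\|u\|_{\mathcal E}=\|u\|_{L^\infty H}+\|u\|_{L^2V}$.

**Step 1: the convective term.** We claim that
$$\|N(w,u)\|_{\mathbb F}\le C\|w\|_{\mathcal E}\|u\|_{\mathcal E}.\tag{11}$$
Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|\|v\|_V$ and Hölder's inequality give this bound for the $L^{4/3}L^{4/3}$ norm of $N(w,u)$. It remains to show that tangential fields in $L^{4/3}L^{4/3}$ embed in $\mathbb F$.

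Let $\Phi$ be a tangential field on $\Gamma$, and let $m=\|\Phi\|_{L^{4/3}}$. Then
$$|(\Phi,v)|\le Cm\|v\|^{1/2}\|v\|_V^{1/2}\le C\big(m^{2/3}\|v\|_V+m^{4/3}\|v\|\big).$$
The Hahn–Banach theorem, applied on the diagonal of $V\times H$, gives a splitting
$$\Phi=\Phi_1+\Phi_2,\qquad\|\Phi_1\|_{V'}\le Cm^{2/3},\qquad\|\Phi_2\|\le Cm^{4/3}.$$
Apply this to each value of a simple function of time with $L^{4/3}L^{4/3}$ norm $1$. We get $\|\Phi_1\|_{L^2V'}+\|\Phi_2\|_{L^1H}\le C$. Both spaces embed in $L^1V'$, so homogeneity and density prove the embedding, and hence (11). This step does not use admissibility.

**Step 2: an energy estimate.** By density, Lemma 5(1) extends to $\varphi=|v|^2\in W^{1,4/3}$ for $v\in V$. Hence
$$(N(w,v),v)=-\tfrac12(\operatorname{div}w,|v|^2),$$
and therefore
$$|(N(w,v)+N(v,w),v)|\le C\|w\|_V\|v\|\|v\|_V .$$

Suppose that $v\in\mathbb U$, $w\in L^2V$ and $\Phi\in\mathbb F$ satisfy, for almost every $t$,
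$$\langle v'+Sv+N(w,v)+N(v,w),v\rangle=\langle\Phi,v\rangle .\tag{12}$$
Split $\Phi=\Phi_1+\Phi_2$ with $\Phi_1\in L^2V'$ and $\Phi_2\in L^1H$. Korn's and Young's inequalities give
$$\frac d{dt}\|v\|^2+c\|v\|_V^2\le C(1+\|w\|_V^2)\|v\|^2+C\|\Phi_1\|_{V'}^2+2\|\Phi_2\|\|v\| .$$
By Gronwall's inequality,
$$\|v\|_{\mathcal E}^2\le Ce^{C\|w\|_{L^2V}^2}\Big(\|v(0)\|^2+\|\Phi_1\|_{L^2V'}^2+\|\Phi_2\|_{L^1H}\|v\|_{\mathcal E}\Big).$$
Absorb the last factor by Young's inequality and minimize over splittings. This yields
$$\|v\|_{\mathcal E}\le Ce^{C\|w\|_{L^2V}^2}\big(\|v(0)\|+\|\Phi\|_{\mathbb F}\big).\tag{13}$$

**Step 3: the linearized bound.** Let $\mathcal A_1'(\xi)x=y=(F_0,F,f)$ with $\|\xi\|\le r$. Put $z=Jf$ and $v=u-z=\Pi u$. Then $\|z\|_{\mathbb U}\le C\|y\|$ and $v(0)=\Pi F_0$.

Test the momentum equation with $v$. The gradients $z'$ and $\nabla p$ drop out, and (12) holds with
$$\Phi=F-Sz-N(w,z)-N(z,w).$$
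By (11) and (13), $\|u\|_{\mathcal E}\le C(r)\|y\|$. Using (11) again gives $\|\mathcal A_0x\|\le C(r)\|y\|$. Theorem 1 now gives (10).

**Step 4: the a priori bound.** Let $\mathcal A_1x=y$, and define $z$ and $v$ as in Step 3. Since $\operatorname{div}v=0$, we have $(N(v,v),v)=0$. So (12) holds with
$$w=z,\qquad\Phi=F-Sz-N(z,z).$$
Both are determined by the data. Thus (11) and (13) bound $\|u\|_{\mathcal E}$ in terms of $\|y\|$. Finally,
$$\|x\|\le C\|\mathcal A_0x\|\le C\big(\|y\|+\|u\|_{\mathcal E}^2\big).$$
Lemma 10 proves part 1.

### Strong data: parts 2 and 3

On a rough surface the components of $u\in V_2$ need not lie in $H^2$. Kato's inequality supplies the estimate that we need.

**Lemma 11.** *Let $\Gamma$ be admissible and satisfy* (R), *with $d\in\{2,3\}$. Then*
$$\|u\|_{L^\infty}\le C\|u\|^{1-d/4}\|u\|_{V_2}^{d/4},\qquad u\in V_2 .$$

*Proof.* By (2), we have $(\nabla u,\nabla v)=(\Phi,v)$ for all $v\in V$, where
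$$\Phi=\mu^{-1}Su+\nabla\operatorname{div}u+Ru .$$
Section 5 shows that $\|\Phi\|\le C\|u\|_{V_2}$.

Let $\eta\ge0$ be Lipschitz, and put $\rho=(|u|^2+\varepsilon^2)^{1/2}$ and $v=\eta u/\rho\in V$. Since $|\nabla\rho|\le|\nabla u|$,
$$\nabla u:\nabla v=\nabla\rho\cdot\nabla\eta+\frac\eta\rho\big(|\nabla u|^2-|\nabla\rho|^2\big)\ge\nabla\rho\cdot\nabla\eta .$$
Letting $\varepsilon\to0$ gives $(\nabla|u|,\nabla\eta)\le(|\Phi|,\eta)$. By density this holds for all $0\le\eta\in H^1$.

For $u\ne0$ put $\kappa=\|u\|_{V_2}/\|u\|\ge1$. Let $\psi\in H^1(\Gamma)$ solve
$$\kappa\psi-\Delta\psi=\kappa|u|+|\Phi| .$$
Subtracting and testing with $(|u|-\psi)_+$ shows that $|u|\le\psi$. Testing the equation with $\psi$ gives $\kappa\|\psi\|\le C\|u\|_{V_2}$. Hence $\|\psi\|\le C\|u\|$ and $\|\Delta\psi\|\le C\|u\|_{V_2}$.

Apply Lemma 8 to $\psi$ minus its mean. Then use the Euclidean Agmon inequality $\|\psi\|_{L^\infty}\le C\|\psi\|^{1-d/4}\|\psi\|_{H^2}^{d/4}$ in each chart. ∎

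In setting III it follows that
$$\|N(w,u)\|_{L^2H}\le C\|w\|_{L^2V_2}\|u\|_{CV},\tag{14}$$
so $\mathsf b$ is bounded.

By (9), the velocity on $[0,t]$ does not depend on the force after time $t$. So if $\mathcal A_0x=y-(0,\Phi,0)$, we may cut $\Phi$ off at time $t$ and apply Theorem 1. This gives
$$\|u(t)\|_V^2+\int_0^t\|u\|_{V_2}^2\le C\|y\|^2+C\int_0^t\|\Phi\|^2,\qquad0\le t\le T.\tag{15}$$

For the linearized equation $\mathcal A_1'(\xi)x=y$, take $\Phi=N(w,u)+N(u,w)$. Lemma 11 and Young's inequality give
$$\|\Phi\|^2\le\varepsilon\|u\|_{V_2}^2+C_\varepsilon\big(\|w\|_{V_2}^2+\|w\|_V^{8/(4-d)}\big)\|u\|_V^2 .$$
The time integral of the bracket is bounded in terms of $\|\xi\|$. Absorption in (15) and Gronwall's inequality give $\|u\|_{CV}+\|u\|_{L^2V_2}\le C(r)\|y\|$. Then (14) and Theorem 1 give (10). Lemma 10 proves part 3.

For part 2 it remains to bound the solutions of $\mathcal A_1x=y$ when $d=2$. Here $\Phi=N(u,u)$, and
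$$\|\Phi\|^2\le C\|u\|\|u\|_{V_2}\|u\|_V^2\le\varepsilon\|u\|_{V_2}^2+C_\varepsilon\big(\|u\|^2\|u\|_V^2\big)\|u\|_V^2 .$$
The time integral of the bracket is at most $\|u\|_{\mathcal E}^4$, which Step 4 bounds in terms of $\|y\|$. The same Gronwall argument bounds $\|x\|$, and Lemma 10 applies. ∎

## 7. Necessity and sharpness

### Proof of Theorem 3

Condition (a) implies all the others by Lemma 7 and Theorems 1 and 2.

**Each of (c), (d), (e) implies (b).** By Section 3, $\mathcal D$ is bounded and (6) holds without assuming (M). So (c) or (d), for either operator, gives
$$\|x\|\le C\|\mathcal A_0x\|$$
in the corresponding setting. So does (e): apply the Lipschitz bound to $\varepsilon x$ and $0$, use (11), and let $\varepsilon\to0$.

In the transient settings, take $x=(0,u,0)$ with $u\in V$ independent of time. Then $\mathcal A_0x=(u,Su,\operatorname{div}u)$ has norm at most $C(\|u\|+\|Du\|)$. This gives (b).

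In the stationary setting, $x=(u,0)$ gives $\|u\|_V\le C\|Du\|$ on $V_\perp$. Since $\dim\mathcal K<\infty$, (b) follows.

**(b) implies (a).** Fix a point of $\Gamma$, with normal $n_0$ and orthonormal tangent basis $e_1,\dots,e_d$. Given $s>0$, choose a neighbourhood on which $|n-n_0|\le s$.

Let $\varphi$ be Lipschitz and supported there, and put $u_a=\varphi Pe_a$. These fields lie in $V$ because $n\in H^1\cap L^\infty$. They satisfy
$$\nabla u_a=Pe_a\otimes\nabla\varphi-\varphi\,(n\cdot e_a)W,\qquad Wu_a=\varphi We_a .$$
On the support of $\varphi$,
$$\sum_a(n\cdot e_a)^2\le s^2,\qquad\sum_a|We_a|^2=|W|^2-|W(n_0-n)|^2\ge(1-s^2)|W|^2 .$$
By (1) and (b),
$$(1-s^2)\|\varphi W\|^2\le\sum_a\|u_a\|_V^2\le3C_K^2\big(d\,\|\varphi\|_{H^1}^2+s^2\|\varphi W\|^2\big).$$
The quantity $\|\varphi W\|$ is finite, so for small $s$ the last term can be absorbed. A partition of unity gives (M) for Lipschitz functions. Density and Fatou's lemma give it on $H^1$. ∎

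### Proof of Proposition 4

**Part 1.** Let $\|\varphi\|_{H^1}=1$ and $E_k=\{|W|>k\}$. It suffices to show that $\int_{E_k}|W|^2\varphi^2\to0$ as $k\to\infty$, uniformly in $\varphi$.

For $d\ge3$, this integral is at most $C\|W\|_{L^d(E_k)}^2$ by Hölder's and Sobolev's inequalities.

For $d=2$, Trudinger's inequality gives $\int e^{c\varphi^2}\le C$. Use $st\le s\log s+e^t$ with $s=|W|^2/\varepsilon$ and $t=c\varphi^2$. This yields
$$c\int_{E_k}|W|^2\varphi^2\le\int_{E_k}|W|^2\log(|W|^2/\varepsilon)+C\varepsilon .$$
Let $k\to\infty$, and then $\varepsilon\to0$.

**Part 2.** Take a smooth closed hypersurface containing a flat unit ball. Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. For large $j$ set
$$y_j=2^{-j}e_1,\qquad r_j=e^{-2^j},\qquad\ell_j=e^{-1/r_j},\qquad\kappa_j^2=j\,c_j\,r_j^{-d}.$$
Here $c_j=r_j^{d-2}$ if $d\ge3$, and $c_j=1/\log(1/r_j)=2^{-j}$ if $d=2$. Replace the flat ball by the graph of $h=\sum_{j\ge j_0}h_j$, with $j_0$ large and
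$$h_j(x)=\kappa_j\ell_j^2\,\chi\Big(\frac{x-y_j}{r_j}\Big)\sin\frac{x_1}{\ell_j}.$$

The supports are disjoint and accumulate only at $0$. We have $|\partial^2h_j|\le C\kappa_j$ and $\|h_j\|_{C^{1,\beta}}\le C\kappa_j\ell_j^{1-\beta}$. The latter is summable for each $\beta<1$.

For $d\ge3$ and $q<d$,
$$\sum_j\kappa_j^qr_j^d=\sum_jj^{q/2}r_j^{d-q}<\infty .$$
For $d=2$ and $0\le a<1$,
$$\sum_j\kappa_j^2r_j^2\log^a(e+\kappa_j)\le C\sum_jj\,2^{-(1-a)j}<\infty .$$
So the new hypersurface has the stated regularity.

There are cutoffs $\varphi_j$, equal to $1$ on $B(y_j,r_j)$, with $\|\varphi_j\|_{H^1}^2\le Cc_j$. They are linear in the radius for $d\ge3$ and logarithmic for $d=2$. On the other hand, since $\ell_j\ll r_j$,
$$\int|W|^2\varphi_j^2\ge c\int_{B(y_j,r_j/2)}\kappa_j^2\sin^2(x_1/\ell_j)\,dx\ge c'\,j\,c_j .$$
Hence (M) fails.

**Part 3.** Choose a chart in which $0$ is a Lebesgue point of $\gamma\mathsf g$. Take $0\ne\psi\in C_c^\infty(B_1)$, and set
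$$\Psi=(\psi,\partial_1\psi),\qquad U=\partial_1\Psi,\qquad m=\int(U\cdot\partial)U\,dx=-\int(\partial\cdot U)\,U\,dx .$$
The second component of $m$ is $-\int(\partial_1^2\psi)^2$, so $m\ne0$.

For large $k$ define $w_k\in V$ by $w_k\circ X=k\,\partial X\,U(kx)$. Then $\|w_k\|\le C$, and $\|w_k\|_V\le Ck$ by (M). For $v\in V$,
$$(w_k,v)=-\int\Psi(kx)\cdot\partial_1\big(\gamma\,\partial X^Tv\big)\,dx ,$$
so (M) also gives $\|w_k\|_{V'}\le C/k$. Fix $0\ne\theta\in C_c^\infty(0,1)$. Then $u_k=\theta(k^2t)\,w_k$ is bounded in the space $\mathbb U$ of setting I.

Let $\varphi_k$ be a logarithmic cutoff in the chart that equals $1$ on $B_{1/k}$. Put $v_k\circ X=\varphi_k\,\partial X\,m$, so that $\|v_k\|_V\le C(\log k)^{-1/2}$. We compute
$$\begin{aligned}(N(w_k,w_k),v_k)&=k^3\int m\cdot\gamma\mathsf g\,\big((U\cdot\partial)U\big)(kx)\,dx+O\Big(k^2\int_{B_{1/k}}|\partial^2h|\Big)\\&=k\,\big(m\cdot(\gamma\mathsf g)(0)\,m+o(1)\big).\end{aligned}$$
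The error term is $o(k)$ by the Cauchy–Schwarz inequality, since $\partial^2h\in L^2$. The matrix $(\gamma\mathsf g)(0)$ is positive definite. Therefore
$$\|N(u_k,u_k)\|_{L^2V'}\ge c\sqrt{\log k}.\tag{16}$$

Suppose that $N(u,u)\in L^2V'$ for every $u\in\mathbb U$. By polarization, $(w,u)\mapsto N(w,u)+N(u,w)$ maps $\mathbb U\times\mathbb U$ into $L^2V'$. This map is continuous into $L^1V'$ by (11). The closed graph theorem makes it separately continuous into $L^2V'$, and the uniform boundedness principle makes it bounded. This contradicts (16). So $N(u,u)\notin L^2V'$ for some $u\in\mathbb U$, and then $\mathcal A_1(0,u,0)\notin\mathcal Y$. ∎
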